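\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\M}{M}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}

\title{A short proof of the Ciucu--Fischer formulas for lozenge tilings
of hexagons with cut off corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciucu and Fischer settled two conjectures of Ciucu and Krattenthaler by
establishing product formulas for the plain and the weighted count of the
lozenge tilings of a four-parameter family of regions. We give a short,
self-contained proof of both formulas at once. After the region is cut along
one lattice line, row and column operations reduce either count to a
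classical determinant. The argument also shows why the weighting has the
effect of replacing $x$ by $x-\frac12$.
\end{abstract}

\section{Introduction}

In \cite{CK}, Ciucu and Krattenthaler conjectured two product formulas, one
plain and one weighted, for the lozenge tilings of a hexagon that has lost
partial staircases at two adjacent corners. Ciucu and Fischer \cite{CF}
proved them by passing to more general regions $D_{x,y,z,m}$, which have a
triangular gap of side $z$.

Their proof, the only earlier one we know, is an induction based on Kuo
condensation \cite{Kuo}. Its boundary cases need Proctor's formula
\cite{Pro}, two auxiliary families of regions enumerated by further
inductions, and a ${}_3F_2$ transformation. The weighted version needs
counterparts of these, obtained with the help of the factorization theorem
for matchings. Finally the product is checked against the recurrence in
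three cases, according to $m-z$ modulo $3$.

The proof below needs none of these steps. We cut the region along a lattice
line and count paths on each side. The path counts on one side are values of
odd polynomials, and those on the other side are finite differences of the
same polynomials. In a suitable basis, the sum over all ways of crossing the
cut becomes a single determinant whose entries are products. We evaluate it
by the Desnanot--Jacobi identity.

Several ingredients are borrowed. The cut is the one used for the case
$z=y-1$ in \cite[\S4]{CF}. One of the two pieces is a quartered hexagon, and
lattice paths were applied to such regions by Lai \cite{Lai}. Transforming a
determinant by operations on generating functions is a familiar device; see
for instance Gessel and Xin \cite{GX}. The final determinant is a form of
one evaluated by Krattenthaler \cite{Kra}, and the idea of evaluating it by
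condensation is Amdeberhan's (see \cite[Theorem 2.1]{PP2}); we include the
full argument. Our contribution is the reduction to this determinant, in
Sections 3 and 4.

\section{Statement of the formulas}

Draw the triangular lattice with one family of lines horizontal. Throughout,
$x,y,z,m$ are non-negative integers with $0\le y-z\le x$ and $z\le m$, and
\[
d=x-y+z,\qquad r=m-z,\qquad s=y-z .
\]
Starting at a lattice point $O$, trace the closed lattice path consisting of
\begin{center}
$d$ steps NE;\quad $m$ pairs of steps (E, SE);\quad $x$ steps SW;\quad
$y+m+z$ steps W;\\
$x+m-y$ steps NW;\quad $y$ pairs of steps (NE, E);\quad $d$ steps SE.
\end{center}
The region $D=D_{x,y,z,m}$ is the interior of this path, with the
up-pointing triangle of side $z$ and top vertex $O$ removed (Figure 2.1). We
call this triangle the \emph{gap}, the V-shaped cut above $O$ the
\emph{notch}, and each of the $m+y$ pairs of steps a \emph{bump}.

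The two edges of a bump are sides of one lozenge position. Giving these
$m+y$ positions weight $\frac12$, and all others weight $1$, defines the
weighted region $D'=D'_{x,y,z,m}$. We write $\M$ for the sum, over all
lozenge tilings, of the product of the weights of the tiles.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.55cm,0cm)},y={(0.275cm,0.476cm)}]
\foreach \j in {0,1,2,3}
  \fill[gray!35] (2*\j,2-\j)--++(1,0)--++(1,-1)--++(-1,0)--cycle;
\foreach \j in {0,1,2}
  \fill[gray!35] (-2-\j,2-\j)--++(-1,0)--++(0,-1)--++(1,0)--cycle;
\draw[thick] (0,0)--(0,2)--(1,2)--(2,1)--(3,1)--(4,0)--(5,0)--(6,-1)
  --(7,-1)--(8,-2)--(8,-5)--(-1,-5)--(-5,-1)--(-5,0)--(-4,0)--(-4,1)
  --(-3,1)--(-3,2)--(-2,2)--cycle;
\fill (0,0)--(0,-2)--(2,-2)--cycle;
\draw[dashed] (0,3.2)--(0,-5.8);
\node[right] at (0,3.2) {$\ell$};
\node[left] at (0,0) {$O$};
\node[right] at (8,-3.5) {$x$};
\node[below] at (3.5,-5) {$y+m+z$};
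\node[left] at (-3,-3) {$x+m-y$\ };
\end{tikzpicture}

\smallskip
{\sc Figure 2.1.} The region $D_{3,3,2,4}$. The shaded positions have weight
$\frac12$ in $D'_{3,3,2,4}$.
\end{figure}

Put $(\alpha)_k=\Gamma(\alpha+k)/\Gamma(\alpha)$, where $k$ may be negative.
Empty products and empty determinants equal $1$. The two main theorems of
\cite{CF} can be stated together.

\begin{theorem}[Ciucu and Fischer {\cite[Theorems 2.3 and 2.4]{CF}}]
The expression
\begin{align*}
&\prod_{i=0}^{y-1}\frac{(\xi+2z-i-y+1)_{y-i}\,i!}{2\,(2i+1)!}
 \prod_{i=0}^{m-1}\frac{(\xi-2y+2z+2i+2)_{m-i}\,(i+1)!}{(2i+2)!}\\
&\times\prod_{i=0}^{m-z-1}
 \frac{(\xi+m+3z+2i-y+3)_{y-m}\,(y+i-z+1)_z}
      {(\xi-2y+3z+i+2)_{y-z}\,(i+1)_z}\\
&\times\frac{\prod_{i=0}^{\lfloor(m-z-2)/3\rfloor}(\xi-2y+5z+6i+5)_{3m-3z-5-9i}}
            {\prod_{i=0}^{\lfloor(m-z-3)/3\rfloor}(\xi-2y+5z+6i+6)}\\
&\times\frac{\prod_{i=0}^{\lfloor(m-z-1)/3\rfloor}(\xi+y+2z+3i+3)_{3m-3z-2-9i}}
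            {\prod_{i=0}^{\lfloor(m-z-2)/3\rfloor}(\xi+y-z+3m-6i-1)}
\tag{2.1}
\end{align*}
equals $\M(D_{x,y,z,m})$ for $\xi=2x$, and $\M(D'_{x,y,z,m})$ for $\xi=2x-1$.
\end{theorem}

As noted in \cite[\S2]{CF}, the case $z=0$ gives the two conjectures of
\cite{CK}, where the products are arranged differently.

Our proof yields (2.1) in a form without integer parts. Set
\[
\nu=\begin{cases}2d+2&\text{for }D,\\ 2d+1&\text{for }D',\end{cases}
\qquad \lambda=\nu+3z+1,
\]
and define
\[
P_h=\prod_{0\le i\le j<h}\frac{\nu+i+j}{2+i+j},\qquad
U_r(\lambda)=\prod_{i=0}^{r-1}(\lambda+2i)_i,\qquad
V_r(\mu)=\prod_{i=0}^{r-1}(\mu+3i)_{r-i}.
\]

\begin{theorem}
With the corresponding value of $\nu$, each of $\M(D)$ and $\M(D')$ equals
\[
P_y\,P_m\,U_r(\lambda)\,V_r(\lambda+3s)
\prod_{i=0}^{r-1}
\frac{(\lambda+r+s+2i)_{s-r}\,(s+i+1)_z}{(\nu+z+i)_s\,(i+1)_z}.
\tag{2.2}
\]
\end{theorem}

We prove Theorem 2.2 in Sections 3--5. In Section 6 we check that (2.1) and
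(2.2) are equal, which proves Theorem 2.1.

We use two standard facts. The first is the Lindstr\"om--Gessel--Viennot
lemma (see \cite[Theorem 1.2]{Ste}). Let $u_1,\dots,u_N$ and $v_1,\dots,v_N$
be vertices of a weighted acyclic directed graph, and suppose that every
family of vertex-disjoint paths from the $u$'s to the $v$'s joins $u_i$ to
$v_i$ for each $i$. Then the total weight of these families is
$\det(p_{ij})$, where $p_{ij}$ is the total weight of the paths from $u_i$
to $v_j$.

The second is the Desnanot--Jacobi identity. For a square matrix $A$ of
order $N\ge2$,
\[
\det A\,\det A_{1,N}^{1,N}
=\det A_1^1\,\det A_N^N-\det A_1^N\,\det A_N^1,
\tag{2.3}
\]
where subscripts indicate deleted rows and superscripts deleted columns.

\section{A sum of determinants for $\M(D_{x,y,z,m})$ and $\M(D'_{x,y,z,m})$}

Let $n=y+m-z$ and $Z=\{0,\dots,z-1\}$. For $j\ge0$ define a polynomial in
$k$ by
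\[
f_j(k)=\begin{cases}
\dbinom{d+k+j+1}{2j+1}&\text{for }D,\\[3ex]
\dfrac12\dbinom{d+k+j+1}{2j+1}+\dfrac12\dbinom{d+k+j}{2j+1}&\text{for }D'.
\end{cases}
\]
Let $\Delta f(k)=f(k+1)-f(k)$.

\begin{lemma}
Each of $\M(D)$ and $\M(D')$ equals
\[
\sum_{S,T}\
\det\bigl(f_j(k)\bigr)_{0\le j<m,\ k\in Z\cup S}\
\det\bigl(\Delta^kf_j(0)\bigr)_{0\le j<y,\ k\in Z\cup T},
\tag{3.1}
\]
summed over all partitions of $\{z,\dots,n-1\}$ into a set $S$ of size $r$
and a set $T$ of size $s$. Columns are taken in increasing order of $k$.
\end{lemma}

\begin{proof}
Take $O$ as origin. Let $\ve,\va,\vb$ be the unit steps E, NE, NW, so that
$\va=\vb+\ve$, and let $\ell$ be the line through $O$ in direction $\va$. It
meets the line of the base at $-n\va$. If this point lies to the left of the
base, attach to the southwestern side a parallelogram, with horizontal top
and bottom, wide enough to contain it. The tiling of the parallelogram is
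forced, row by row from its top left corner, so $\M$ is unchanged.

Number the unit segments of $\ell$ between $O$ and the base by $0,\dots,n-1$
from the top. Those in $Z$ form a side of the gap. Given a tiling, let $S$
be the set of the other segments that are crossed by a lozenge, and $T$ the
set of those that are not. Once $S$ is fixed and the crossing lozenges are
removed, the parts to the right and to the left of $\ell$ are tiled
independently. On the right we may replace the gap by the $z$ unit triangles
along its side on $\ell$, since removing these forces the tiling of the rest
of the gap. The right part then has a unit dent at each position in
$Z\cup S$.

Encode the tilings of each part, in the usual way, as families of disjoint
paths of lozenges. Number the bumps of each zigzag by $j=0,1,\dots$ from the
top, and locate a slanted unit edge by its upper endpoint.

\emph{On the right}, use the paths that cross edges parallel to $\vb$. They
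take steps $\ve$ and $\va$. They start at the dents, at the points $-k\va$
with $k\in Z\cup S$, and end at the bumps, at the points
$(d-j)\va+(2j+1)\ve$ with $0\le j<m$. Hence $|S|=r$. A path from $k$ to $j$
has $2j+1$ horizontal steps and $d+k-j$ others, so there are
$\binom{d+k+j+1}{2j+1}$ such paths.

\emph{On the left}, use the paths that cross edges parallel to $\va$. They
take steps $-\ve$ and $\vb$. They start on $\ell$, at the points $-k\va$
with $k\in Z\cup T$, and end at the bumps, at the points
$(d-j)\vb-(2j+1)\ve$ with $0\le j<y$. A path from $k$ to $j$ has $2j+1-k$
horizontal steps and $d+k-j$ others, so there are $\binom{d+j+1}{2j+1-k}$
such paths. By Pascal's rule this is the $k$-th difference at $0$ of the
count on the right.

The boundary puts no further condition on these paths. Followed forward from
its start, a path cannot cross $\ell$, the base or the notch. Followed
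backward from its end, it cannot cross the zigzag or the slanted side below
it. A path on the right that enters a dent meets the start of another path,
which disjointness forbids.

In $D'$, a weighted lozenge is used exactly when the path ending at its bump
has a horizontal last step. The weighted count of paths is therefore the
average of the number of all paths and the number of those whose last step
is not horizontal. The latter is obtained by replacing $d$ by $d-1$.

So for both $D$ and $D'$ the path counts are $f_j(k)$ on the right and
$\Delta^kf_j(0)$ on the left. In each part, planarity forces disjoint paths
to join the starts and the ends in their order from the top. The
Lindstr\"om--Gessel--Viennot lemma gives (3.1).
\end{proof}

\section{Reduction to a determinant of order $m-z$}

The polynomial $\binom{p+j}{2j+1}=p\prod_{i=1}^j(p^2-i^2)/(2j+1)!$ is odd in
$p$, and the average of its values at $p$ and $p-1$ is odd in $p-\frac12$.
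Thus, for both regions, $f_j(k)$ is an odd polynomial in $k+\nu/2$, of
degree $2j+1$ and with leading coefficient $1/(2j+1)!$. The same is true of
\[
\varphi_j(k)=\frac{k+\nu/2}{(2j+1)!}\prod_{i=0}^{j-1}(k-i)(k+\nu+i),
\]
because $(k-i)(k+\nu+i)=(k+\nu/2)^2-(i+\nu/2)^2$. Hence $\varphi_j-f_j$ is a
linear combination of $f_0,\dots,f_{j-1}$, and \emph{we may replace $f_j$ by
$\varphi_j$ in both determinants in $(3.1)$}.

\begin{remark}
At this point $\M(D)$ and $\M(D')$ are the values of one polynomial in
$\nu$, at $2d+2$ and at $2d+1$. This explains, before anything has been
evaluated, why the weighting amounts to replacing $x$ by $x-\frac12$. Such
an explanation was asked for in \cite[\S7]{CF}. Condon \cite{Con} proved a
relation of the same kind for a general class of regions weighted along one
zigzag.
\end{remark}

Write $[t^k]H$ for the coefficient of $t^k$ in a power series $H$. By the
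binomial theorem, for $\alpha>1$ and $h\ge0$,
\[
[t^h]\,\frac{1+t}{(1-t)^{\alpha}}=\frac{(\alpha+2h-1)\,(\alpha)_{h-1}}{h!}.
\tag{4.1}
\]
Define
\[
F_j=\frac{t^j(1+t)}{(1-t)^{\nu+2j+1}},\qquad
G_j=t^j(1-t)^j(1-2t),\qquad
c_j=\frac{(\nu)_{2j+1}}{2\,(2j+1)!},\qquad
w_k=\frac{k!}{(\nu)_k}.
\]

\begin{lemma}
For all $j,k\ge0$,
\[
\varphi_j(k)=c_jw_k\,[t^k]F_j,\qquad
\Delta^k\varphi_j(0)=(-1)^{j+k}c_jw_k\,[t^k]G_j.
\]
\end{lemma}

\begin{proof}
Both sides of the first identity vanish for $k<j$. For $k\ge j$, by (4.1),
both equal $(k+\nu/2)\,k!\,(\nu+k)_j/\bigl((k-j)!\,(2j+1)!\bigr)$.

The second follows by Euler's series transformation. We have
\[
(-1)^k\Delta^k\varphi_j(0)=\sum_i(-1)^i\binom ki\varphi_j(i),\qquad
\sum_k\binom ki\frac{t^k}{w_k}=\frac{t^i}{w_i\,(1-t)^{\nu+i}},
\]
and therefore
\[
\sum_k(-1)^k\Delta^k\varphi_j(0)\,\frac{t^k}{w_k}
=\frac{c_j}{(1-t)^{\nu}}\,F_j\Bigl(\frac{-t}{1-t}\Bigr)
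=(-1)^jc_j\,G_j(t).\qedhere
\]
\end{proof}

For an integer $h$ put $\kappa(h,\lambda)=[t^h](1+t)(1-t)^{-\lambda-h-1}$,
which is $0$ if $h<0$, and let
\[
K_r(s,\lambda)=\det\bigl(\kappa(s+i-j,\lambda+3j)\bigr)_{0\le i,j<r}.
\]

\begin{lemma}
Each of $\M(D)$ and $\M(D')$ equals
\[
P_y\,P_m\,K_r(s,\lambda)\prod_{i=0}^{r-1}\frac{(z+i+1)_s}{(\nu+z+i)_s}.
\tag{4.2}
\]
\end{lemma}

\begin{proof}
Substitute Lemma 4.1 into (3.1), and take the factors $c_j$ and $w_k$ out of
the rows and columns. Since $S\cup T=\{z,\dots,n-1\}$, their product is the
same for all terms. As $n=y+r$, $m=z+r$ and
$c_jw_j=(\nu+j)_{j+1}/(j+2)_{j+1}$, it equals
\[
\prod_{j<y}c_j\prod_{j<m}c_j\prod_{k<z}w_k\prod_{k<n}w_k
=P_yP_m\prod_{i=0}^{r-1}\frac{w_{y+i}}{w_{z+i}}
=P_yP_m\prod_{i=0}^{r-1}\frac{(z+i+1)_s}{(\nu+z+i)_s}.
\]
Both $F_j$ and $G_j$ have lowest term $t^j$, so the first $z$ rows and
columns of each determinant can be deleted. What remains of (3.1) is
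\[
\sum_{S,T}(-1)^{\sum_{z\le j<y}j+\sum_{k\in T}k}\,
\det\bigl([t^k]G_j\bigr)_{z\le j<y,\ k\in T}\,
\det\bigl([t^k]F_j\bigr)_{z\le j<m,\ k\in S}.
\]
This is the Laplace expansion, along the first $s$ rows, of the determinant
with entries $[t^k]H$, where the columns are $k=z,\dots,n-1$ and the rows
are
\[
H=G_z,\dots,G_{y-1},F_z,\dots,F_{m-1}.
\]

Now replace each entry $[t^k]H$ by $[t^k]\,H\cdot(1-t)^{-k-1}$. Since every
$H$ is divisible by $t^z$, this adds to each column a combination of the
preceding ones, so the determinant is unchanged. With $v=t(1-t)$ we have
$G_j=v^jv'$, and so
\[
[t^k]\,G_j\cdot(1-t)^{-k-1}=[t^{-1}]\,v^{j-k-1}v'=\delta_{jk},
\]
because for $j\ne k$ the Laurent series $v^{j-k-1}v'$ is a derivative. The
first $s$ rows have thus become $(I\ \ 0)$, and the determinant is that of
the lower right $r\times r$ block. Its entry in row $F_{z+j}$ and column
$y+i$ is
\[
[t^{s+i-j}]\,\frac{1+t}{(1-t)^{\nu+2z+2j+y+i+2}}
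=\kappa(s+i-j,\lambda+3j).\qedhere
\]
\end{proof}

\section{The proof of Theorem 2.2}

It remains to evaluate $K_r(s,\lambda)$. Up to row and column factors,
reversal of the rows and analytic continuation in the parameters, this is
Krattenthaler's determinant
$\det\bigl((p+q+i+j-1)!/((p+2i-j)!\,(q+2j-i)!)\bigr)$ from \cite{Kra}. We do
not use this identification, but evaluate it directly by Amdeberhan's
method.

\begin{lemma}
For all integers $r,s\ge0$ and all real $\lambda>0$,
\[
K_r(s,\lambda)=
\prod_{i=0}^{r-1}\frac{i!}{(s+i)!}\cdot
\prod_{i=0}^{r-1}\Gamma(\lambda+2s+2i)\cdot
\prod_{i=0}^{r-1}\frac1{\Gamma(\lambda+r+s+2i)}\cdot
U_r(\lambda)\cdot V_r(\lambda+3s).
\tag{5.1}
\]
\end{lemma}

\begin{proof}
Call the right hand side $Q_r(s,\lambda)$; it is positive. For $r\ge1$ the
first row of $K_r(-1,\lambda)$ vanishes, and we put $Q_r(-1,\lambda)=0$. The
case $r=0$ is trivial, and the case $r=1$ is (4.1). For $r\ge1$, identity
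(2.3) gives
\[
K_{r+1}(s,\lambda)K_{r-1}(s,\lambda+3)+K_r(s+1,\lambda)K_r(s-1,\lambda+3)
=K_r(s,\lambda)K_r(s,\lambda+3).
\]
By induction on $r$, it suffices to check the same relation for $Q$. Listing
in order the contributions of the five factors in (5.1), we have
\begin{align*}
\frac{Q_{r+1}(s,\lambda)\,Q_{r-1}(s,\lambda+3)}
     {Q_r(s,\lambda)\,Q_r(s,\lambda+3)}
&=\frac r{r+s}\cdot\frac1{\lambda+2r+2s}\cdot\frac1{\lambda+r+s}
  \cdot(\lambda+2r)\cdot(\lambda+r+3s),\\
\frac{Q_r(s+1,\lambda)\,Q_r(s-1,\lambda+3)}
     {Q_r(s,\lambda)\,Q_r(s,\lambda+3)}
&=\frac s{r+s}\cdot\frac{\lambda+2s}{\lambda+2r+2s}
  \cdot\frac{\lambda+3r+s}{\lambda+r+s}\cdot1\cdot1 .
\end{align*}
In the first line we used $U_{r+1}(\lambda)=(\lambda+2r)_r\,U_r(\lambda)$
and $V_{r+1}(\mu)=(\mu)_{r+1}V_r(\mu+3)$. In the second, the three fractions
are the telescoping products over $0\le i<r$ of
$\frac{s+i}{s+i+1}$, $\frac{\lambda+2s+2i}{\lambda+2s+2i+2}$ and
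$\frac{\lambda+r+s+2i+2}{\lambda+r+s+2i}$; for $s=0$ both sides vanish.
The two lines add up to $1$, since
\[
r(\lambda+2r)(\lambda+r+3s)+s(\lambda+2s)(\lambda+3r+s)
=(r+s)(\lambda+r+s)(\lambda+2r+2s).
\tag{5.2}
\]
Indeed, both sides equal $(r+s)\lambda^2+3(r+s)^2\lambda+2(r+s)^3$.
\end{proof}

\begin{proof}[Proof of Theorem 2.2]
Insert (5.1) into (4.2). The quotient of gamma functions is
$(\lambda+r+s+2i)_{s-r}$, and $(z+i+1)_s\,i!/(s+i)!=(s+i+1)_z/(i+1)_z$. The
result is (2.2).
\end{proof}

\section{Verification that expressions (2.1) and (2.2) agree}

\begin{proof}[Proof of Theorem 2.1]
For both regions, $\nu=\xi-2y+2z+2$ and $\lambda=\xi-2y+5z+3$. Put
$\mu=\lambda+3s=\xi+y+2z+3$.

Grouping by $j$ or by $i$, we have
\[
\prod_{0\le i\le j<h}(\nu+i+j)=\prod_{j<h}(\nu+j)_{j+1}
=\prod_{i<h}(\nu+2i)_{h-i}.
\]
Also $1/(i+2)_{i+1}=i!/(2\,(2i+1)!)=(i+1)!/(2i+2)!$. So the first line of
(2.1) is $P_yP_m$ (put $j=y-1-i$ in the first Pochhammer symbol). The second
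line is, factor by factor, the product over $i$ in (2.2).

The third and fourth lines are the right hand sides of
\[
U_r(\lambda)=
\frac{\prod_{i=0}^{\lfloor(r-2)/3\rfloor}(\lambda+6i+2)_{3r-9i-5}}
     {\prod_{i=0}^{\lfloor(r-3)/3\rfloor}(\lambda+6i+3)},\qquad
V_r(\mu)=
\frac{\prod_{i=0}^{\lfloor(r-1)/3\rfloor}(\mu+3i)_{3r-9i-2}}
     {\prod_{i=0}^{\lfloor(r-2)/3\rfloor}(\mu+3r-6i-4)}.
\]
These identities hold for $r\le2$, since $U_0=U_1=V_0=1$, $U_2=\lambda+2$,
$V_1=\mu$ and $V_2=\mu(\mu+1)(\mu+3)$. They follow for all $r$, because for
$r\ge3$ the definitions give
\begin{align*}
\frac{U_r(\lambda)}{U_{r-3}(\lambda+6)}
&=(\lambda+2)\,(\lambda+4)_2\prod_{i=3}^{r-1}(\lambda+3i-3)_3
 =\frac{(\lambda+2)_{3r-5}}{\lambda+3},\\
\frac{V_r(\mu)}{V_{r-3}(\mu+3)}
&=(\mu+3r-6)_2\,(\mu+3r-3)\prod_{i=0}^{r-3}(\mu+3i)_3
 =\frac{(\mu)_{3r-2}}{\mu+3r-4},
\end{align*}
and these are the factors with $i=0$ on the right hand sides.
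\end{proof}

\section{Concluding remarks}

The regions enter the proof only in Lemma 3.1, and each region is treated
without reference to any other. In particular, with $z=0$ the argument
counts the tilings of the original regions of \cite{CK} directly, whereas
the induction in \cite{CF} depends on the gap. Lemma 4.2 shows why the gap
costs so little. For fixed $d$, $r$ and $s$, it changes an explicit
prefactor and shifts $\lambda$ by $3z$.

The one recurrence that remains is the one for $K_r(s,\lambda)$. After a
change of variables, its key identity (5.2) is also the identity that closes
\cite[\S6]{CF}. Here it is reached by telescoping, with no division into
cases, and the only initial values needed are determinants of orders $0$
and~$1$.

\end{document}
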